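\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rems}{\vspace{3mm}\noindent{\bf Remarks.}}{\vspace{3mm}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}

\title{Smooth torus actions on odd-dimensional complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a theta function in several variables to a smooth action of a torus of rank at least two
on a manifold whose even rational cohomology is that of a projective space. The divisor of this
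function gives obstructions to such actions, which also apply when the first Pontryagin class is
positive. For example, a complete intersection of multidegree $(d_1,\ldots,d_c)$ and odd dimension
$n\ge 6\sum(d_i^2-1)$ with an effective smooth action of a two-dimensional torus is a projective
space or a quadric. For a class of actions that includes those with connected stabilizers and those
with pairwise independent weights, we prove this in every odd dimension $n\ge 3$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the smooth symmetries of complete intersections. We write
$X_n(d_1,\ldots,d_c)$ for a smooth complete intersection in $\PP^{n+c}$ of hypersurfaces of degrees
$d_i\ge 2$. For $n\ge 2$ only the projective space and the quadric have a holomorphic automorphism group
of positive dimension. Much less is known when one forgets the complex structure.
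The problem of deciding which complete intersections admit a smooth action of a circle, or of a
larger torus, was studied by Dessai and Wiemeler \cite{DW}. They proved that for $n=3$ only
$\PP^3$ and the quadric admit a nontrivial circle action. They also proved that for each odd $n$ only finitely
many complete intersections admit an effective action of a torus of rank two. For even $n$ many
complete intersections are excluded by the $\hat A$-genus \cite{AH}, and for Hamiltonian actions we refer to
\cite{Lindsay}. Note that a projective manifold without holomorphic vector fields may well
carry a smooth circle action: there are Calabi--Yau and canonically polarized examples \cite{HLLS}.

The first Pontryagin class of $X_n(d_1,\ldots,d_c)$ is $(n+1-\sum(d_i^2-1))x^2$, where $x$ is the
hyperplane class. The finiteness theorem of \cite{DW} thus deals with the range where this class is
sufficiently negative. It does not decide what happens for a fixed multidegree in high dimensions, say for
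cubic hypersurfaces.

We treat this range by encoding the fixed point data of an action of a torus of
rank $k\ge 2$ in an effective divisor on $E^{k+1}$, where $E$ is an arbitrary elliptic curve.
Under suitable hypotheses the divisors attached to $2$-isogenous curves satisfy a linear relation.
This relation forces them to be unions of translates of abelian subvarieties. A convexity argument then
leaves two possibilities for the Pontryagin classes, those of the projective space and of the quadric.

We need one definition. Let a compact torus $T$ with Lie algebra $\ft$ act on a manifold $X$.
By the {\it weights} at a fixed point we mean the nonzero weights of the tangent representation; they
are defined up to sign. Call the action {\it nested} if there exists a nonzero $u\in\ft$ such that

\medskip
\noindent
$(\star)$ whenever two weights at the same fixed point are proportional and do not vanish on $u$,
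one of them is an integer multiple of the other.
\medskip

\noindent
For a positive integer $\de=p_1\cdots p_l$, where the $p_j$ are primes (not necessarily distinct), set
$\nu(\de)=4\sum_j(1-p_j^{-2})$. Our main result is the following.

\begin{thm}\label{main-thm}
Let $X$ be a closed simply connected smooth manifold of dimension $2n\ge 4$, and let $x\in H^2(X,\Z)$
be a class generating the algebra $H^{ev}(X,\Q)$. Set $\de=|\int_X x^n|$. Assume that for some integer $b$
one has $p_1(X)=bx^2$ in rational cohomology and $w_2(X)=bx$ modulo $2$. Assume also that a torus of rank
at least two acts on $X$ smoothly and effectively. Then

\vspace{2mm}
\noindent
(i) $-(n+1)<b\le n+1$.

\vspace{2mm}
\noindent
(ii) If $b>\frac{5}{6}(n+1)$, then the total rational Pontryagin class of $X$ is
\begin{equation}\label{standard-eq}
(1+x^2)^{n+1}\qquad\text{or}\qquad (1+x^2)^{n+2}(1+4x^2)^{-1}.
\end{equation}
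In particular, $b=n+1$ or $b=n-2$.

\vspace{2mm}
\noindent
(iii) The same conclusion holds if the action is nested and $n+1-b\ge\nu(\de)$.
\end{thm}

\begin{rems}
1. An action is nested in each of the following cases: the weights at every fixed point are pairwise
linearly independent; all stabilizers are connected; the component groups of all stabilizers are
$p$-groups for one prime $p$; some circle in $T$ acts semifreely. We never assume that the action
preserves an almost complex structure, or that the fixed points are isolated.

\noindent
2. The comparison of tangent weights with differences of weights of a line bundle
(Lemma \ref{weight-lem}) goes back to Petrie \cite{Petrie}. The upper bound in (i) and the case $b=n+1$
are close to theorems of Hattori \cite{Hattori} and Dessai \cite{Dessai} on cohomology projective spaces.
Tori of rank greater than $b_2(X)$ were used to obtain vanishing theorems for Witten genera in \cite{DW}
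and \cite{Wiemeler}. Our theta function is a concrete form of the equivariant sigma orientation of
elliptic cohomology (see \cite{Groj}, \cite{Ando}), and we prove its regularity by Liu's
method \cite{Liu}. The use of a multiplicative Hecke relation to show that a divisor is special is
modeled on the characterization of Borcherds products by Heim and Murase \cite{HM}.
\end{rems}

For complete intersections we obtain the following.

\begin{thm}\label{ci-thm}
Let $n\ge 3$ be odd, and suppose that a torus of rank at least two acts smoothly and effectively on
$X=X_n(d_1,\ldots,d_c)$. Set $r=\sum(d_i^2-1)$. Then

\noindent
(i) $r\le 2n+1$.

\noindent
(ii) If $n\ge 6r$, then $X$ is a projective space or a quadric.

\noindent
(iii) If the action is nested, then $X$ is a projective space or a quadric.
\end{thm}

\begin{cor}\label{ci-cor}
Fix a multidegree other than that of a projective space or a quadric. Then there are only finitely many odd
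$n$ for which $X_n(d_1,\ldots,d_c)$ admits an effective smooth action of a compact Lie group of rank at
least two. There is no such action on a cubic hypersurface of odd dimension $n\ge 49$, or on an
intersection of two quadrics of odd dimension $n\ge 37$.
\end{cor}

These results do not solve the whole problem of \cite{DW}. For tori of rank at least two and odd $n$,
they leave open the non-nested actions in the range $(n+1)/6\le r\le 2n+1$. They say nothing
about circle actions or about even-dimensional complete intersections.

Theorem \ref{main-thm} is proved in Section \ref{theta-sec}. In Section \ref{appl-sec} we give a variant
whose hypothesis involves a single fixed point, deduce Theorem \ref{ci-thm}, and treat cyclic covers of
projective spaces.

\bigskip

\noindent
{\it Notations and conventions}.
We denote by $k\ge 2$ the rank of $T$, by $\Gamma\subset\ft$ its cocharacter lattice, and by $M$ the dual
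lattice of characters. Cohomology has rational or complex coefficients unless stated otherwise.
For a lattice $\La\subset\C$ we denote by $\si=\si_\La$ the Weierstrass sigma function. It is odd, has simple
zeros at the points of $\La$, and satisfies
\begin{equation}\label{sigma-eq}
\si(z+\omega)=-e^{\eta(\omega)(z+\omega/2)}\si(z),\qquad
\log\frac{\si(z)}{z}=-\sum_{j\ge 2}G_{2j}(\La)\frac{z^{2j}}{2j}.
\end{equation}
Here $\omega$ is a primitive vector of $\La$, and the $G_{2j}$ are the Eisenstein series.

\section{The theta function of a torus action and the proof of Theorem \ref{main-thm}}\label{theta-sec}

Let $X$ be as in Theorem \ref{main-thm}, oriented so that $\int_Xx^n=\de$, and set $r=n+1-b$.
Let $L$ be the line bundle with $c_1(L)=x$. By assumption $X$ has a Spin$^c$ structure with determinant
$L^b$. Since $X$ is simply connected, the action lifts to $L$, and after passing to a finite cover of $T$
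it lifts to the Spin$^c$ structure (see \cite{HY}, \cite{Petrie}). Passing to a finite cover does not affect
the condition $(\star)$, so from now on we only require the action to have finite kernel. We keep the notation $x$
for the equivariant first Chern class of $L$.

Let $F_i$ be the connected components of $X^T$. Write $x|_{F_i}=a_i+x_i$, where $a_i\in M$ and
$x_i\in H^2(F_i,\Z)$. We choose complex structures on the weight summands of the normal bundle of $F_i$
and orient $F_i$ accordingly. The following lemma is standard.

\begin{lem}\label{fixed-lem}
The classes $1,x,\ldots,x^n$ form a basis of $H^{ev}_T(X)$ over $H^*(BT)$. The characters $a_i$ are distinct.
If $\dim F_i=2(\mu_i-1)$, then $H^{ev}(F_i)=\Q[x_i]/(x_i^{\mu_i})$ and $\sum\mu_i=n+1$.
\end{lem}

\begin{proof}
The Serre spectral sequence shows that these classes generate $H_T^{ev}(X)$. They are linearly independent,
because the matrix $(\int_Xx^{i+j})_{0\le i,j\le n}$ has determinant $\pm\de^{n+1}$.
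Let $K$ be the fraction field of $H^*(BT)$. By the localization theorem, the $K$-algebra
$\bigoplus_i H^{ev}(F_i)\otimes K$ has dimension $n+1$ and is generated by $x$. Hence the $a_i$ are
distinct and $x_i$ generates $H^{ev}(F_i)$. It remains to note that $F_i$ is closed, orientable and of even dimension.
\end{proof}

In particular, $\de_i=\int_{F_i}x_i^{\mu_i-1}$ is a nonzero integer, and
$H_T^{ev}(X)=H^*(BT)[x]/(f(x))$, where
$$f(z)=f(z,u)=\prod_i(z-a_i(u))^{\mu_i},\qquad (z,u)\in V:=\C\oplus\ft_\C.$$
The equivariant first Pontryagin class of $X$ equals $Q(x,u)$ for a unique rational quadratic form $Q$ on $V$.
Its coefficient of $z^2$ is $b$. Set
$$Q_0(z,u)=\sum_i\mu_i(z-a_i(u))^2,\qquad R=Q_0-Q,$$
so that the coefficient of $z^2$ in $R$ is $r$. Let $w_l(u)+y_l$ be the equivariant Chern roots of the
normal bundle of $F_i$. Then
\begin{equation}\label{p1-eq}
Q(a_i(u)+x_i,u)=p_1(F_i)+\sum_l(w_l(u)+y_l)^2.
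\end{equation}
The weights $w_l$ span $\ft^*$. Hence $Q$ is positive definite on the real hyperplane $z=a_i(u)$, and so it has
at least $k\ge 2$ positive eigenvalues.

Call a quadratic form $P$ on $V$ {\it integral} if $P=\sum n_j\ell_j^2$, where $n_j\in\Z$ and the
$\ell_j$ are linear forms with integer values on $\Z\oplus\Gamma$. Since $b$ is an integer, we may
assume, after replacing $T$ by another finite cover, that $Q$ and $R$ are integral.

For a lattice $\La\subset\C$ set
$$E=\C/\La,\qquad \La_V=(\Z\oplus\Gamma)\otimes\La,\qquad A=V/\La_V\simeq E^{k+1}.$$
We say that a meromorphic function on $V$ has {\it type} $P$ if its quotient by $\prod\si(\ell_j)^{n_j}$ is
$\La_V$-periodic. By \eqref{sigma-eq}, this means that for $\gamma\in\Z\oplus\Gamma$ and primitive
$\omega\in\La$, the translation of the argument $v$ by $\omega\gamma$ multiplies the function by
\begin{equation}\label{factor-eq}
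(-1)^{P(\gamma)}\exp\bigl(\eta(\omega)(P(v,\gamma)+\omega P(\gamma)/2)\bigr),
\end{equation}
where $P(\cdot,\cdot)$ is the symmetric bilinear form of $P$. Thus the notion depends only on $P$.

Holomorphic functions of type $P$ are the sections of a line bundle $\LL_P$ on $A$, whose Hermitian form has the
same signature as $P$. We will use the following vanishing theorem (\cite{BL}, Theorem 3.4.5): if the
Hermitian form of a line bundle on a complex torus has $s$ negative eigenvalues, then its cohomology
vanishes in degrees less than $s$.

The function $\Theta=\prod_i\si(z-a_i(u))^{\mu_i}$ has type $Q_0$. Its divisor on $A$ is
$\Sigma=\sum\mu_iA_i$, where $A_i$ is the abelian subvariety $z=a_i(u)$.

Let $W$ be the equivariant multiplicative class of $TX$ associated with the even power series $y/\si(y)$.
Its contribution to the localization formula at $F_i$ is
$$W_i(u)=W(TF_i)\prod_l\si(w_l(u)+y_l)^{-1}.$$
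Expanding in the nilpotent classes $y_l$, we view $W_i$ as a meromorphic function on $\ft_\C$ with values in
$H^{ev}(F_i,\C)$. Set
$$\Phi_i(z,u)=\int_{F_i}\frac{W_i(u)}{z-a_i(u)-x_i}
=\sum_{j=0}^{\mu_i-1}\frac{\int_{F_i}W_i(u)x_i^j}{(z-a_i(u))^{j+1}}.$$

\begin{prop}\label{theta-prop}
For every lattice $\La$ there is an entire function $S=S_\La$ of type $R$ such that, for every $i$ and generic $u$,
the principal part of $S/\Theta$ at $z=a_i(u)$ is $\Phi_i$. One has
\begin{equation}\label{restr-eq}
S(a_i(u),u)=\de_i\,\frac{\prod_{j\ne i}\si(a_i(u)-a_j(u))^{\mu_j}}{\prod_l\si(w_l(u))}.
\end{equation}
In the completion of $H^{ev}_T(X,\C)$, the Taylor series of $S$ satisfies
\begin{equation}\label{taylor-eq}
S(x,u)=\de\cdot W\cdot\prod_i\left(\frac{\si(x-a_i(u))}{x-a_i(u)}\right)^{\mu_i}.
\end{equation}
In particular, $S(0)=\de$, and the form $R$ is positive semidefinite.
\end{prop}

\begin{proof}
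{\it Step 1: periodicity.} Let $\gamma\in\Gamma$ and $\tilde\gamma=(a_i(\gamma),\gamma)$. Differentiating
\eqref{p1-eq} along $\gamma$, we get
$$\sum_lw_l(\gamma)(w_l(u)+y_l)=Q\bigl((a_i(u)+x_i,u),\tilde\gamma\bigr),\qquad
\sum_lw_l(\gamma)^2=Q(\tilde\gamma).$$
In particular, $\sum w_l(\gamma)\equiv Q(\tilde\gamma)$ modulo $2$. Hence the translation by $\omega\gamma$ multiplies
$W_i(u)$ by the factor \eqref{factor-eq} for the form $-Q$ and the vector $\tilde\gamma$, evaluated at
$v=(a_i(u)+x_i,u)$.

For a holomorphic function $g$, replacing $W_i$ by $g(a_i(u)+x_i,u)W_i$ replaces $\Phi_i$
by the principal part of $g\Phi_i$. Thus $\Phi_i$ defines a principal part along $A_i$ with values in
$\LL_{-Q}$. Together these principal parts give a meromorphic section $\varphi$ of $\LL_{-Q}(\Sigma)|_\Sigma$.

\medskip
\noindent
{\it Step 2: $\varphi$ is regular.} Since $\Sigma$ is Cohen--Macaulay, it suffices to exclude poles along
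divisors. A polar divisor $Z$ of $\varphi$ lies in some $A_i$, and is a component of the locus $w_l(u)\in\La$ for a weight
$w_l$ at $F_i$. So $Z$ is given in $A_i$ by $\alpha(u)=\xi$, where $\alpha\in M$ is primitive and $\xi\in E$ is a torsion
point. It is enough to check regularity near one point of $Z$.

Choosing a suitable basis of $\La$ and rescaling, we may assume that $\La=\Z+\Z\tau$, where $\operatorname{Im}\tau>0$, and
that $\xi$ is represented by a real number. Then $Z$ contains the image of a real point of $V$. The only
branches of $\Sigma$ through such a point have the form $z=a_j(u)+m$ with $m\in\Z$.

Let $q=e^{2\pi i\tau}$ and $\eta=\eta(1)$. We have
$$\theta(z):=e^{-\eta z^2/2}\si(z)=\frac{\sin\pi z}{\pi}\prod_{m\ge1}
\frac{(1-q^me^{2\pi iz})(1-q^me^{-2\pi iz})}{(1-q^m)^2}.$$
Define $W^\theta$ and $W_j^\theta$ using $\theta$ in place of $\si$, so that $W^\theta=e^{\eta Q(x,u)/2}W$.
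This amounts to changing the trivialization of $\LL_{-Q}$ on $V$ by the factor $e^{\eta Q/2}$. In the new trivialization
the translation $z\mapsto z+1$ acts by $(-1)^b$. Consider
$$\Psi(z,u)=\sum_j\int_{F_j}W_j^\theta(u)\,\kappa(z,a_j(u)+x_j),\qquad
\kappa(z,x)=\frac{2\pi i\,e^{\pi ib(x-z)}e^{2\pi iz}}{e^{2\pi iz}-e^{2\pi ix}}.$$
The function $\kappa$ has residue $1$ at $z=x$, and is multiplied by $(-1)^b$ under $z\mapsto z+1$. Hence $\Psi$ has
the prescribed principal parts along all the branches $z=a_j(u)+m$. We have to show that $g\Psi$ is
holomorphic near the real points, where $g(z)=\prod_j(e^{2\pi iz}-e^{2\pi ia_j(u)})^{\mu_j}$.

The class $g(x)$ restricts to zero on every $F_j$. So in the formula for $g\Psi$ we can replace $g(z)\kappa(z,x)$ by
$(g(z)-g(x))\kappa(z,x)$. This exhibits $g\Psi$ as a finite linear combination, with entire coefficients, of the
functions
$$I_m(u)=\sum_j\int_{F_j}W_j^\theta(u)\,e^{\pi i(b+2m)(a_j(u)+x_j)},\qquad m\in\Z.$$
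Expand $I_m$ in powers of $q$. By the Atiyah--Singer fixed point formula \cite{AS}, up to a constant and the
exponential of a linear form in $u$, we obtain the equivariant index of the Spin$^c$ Dirac operator twisted by
$$L^m\otimes\bigotimes_{s\ge 1}\operatorname{Sym}_{q^s}(TX\otimes\C-\C^{2n}).$$
Therefore every coefficient of this expansion is an entire function of $u$.

Let $h(u)$ be a sufficiently high power of $\prod\sin\pi w(u)$, where $w$ runs over the weights at all the $F_j$.
For any $\rho<1$, the function $hI_m$ is holomorphic in $(u,q)$ for $|q|<\rho$ and $u$ in a neighborhood of $\ft$.
All its Taylor coefficients in $q$ are divisible by $h$. Hence $I_m$ is holomorphic near $\ft$, as required.

\medskip
\noindent
{\it Step 3: extension.} The form $-Q$ has at least two negative eigenvalues, so $H^1(A,\LL_{-Q})=0$. Hence
$\varphi$ lifts to a section of $\LL_{-Q}(\Sigma)$. Multiplying this section by $\Theta$ we get $S$.
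Comparing the highest order poles gives \eqref{restr-eq}.

Since $f(x)=0$, the localization formula gives, near the origin,
$$f(z)\sum_i\Phi_i=\int_XW\,\frac{f(z)-f(x)}{z-x}.$$
Write $W=W(x,u)$ as a polynomial in $x$ whose coefficients are power series in $u$. Modulo $f(z)$ and $f(x)$, the
quotient $(f(z)-f(x))/(z-x)$ is annihilated by $z-x$. Also, its integral over $X$ is $\de$. So the right-hand
side is congruent to $\de W(z,u)$ modulo $f(z)$. As $S/\Theta-\sum\Phi_i$ is holomorphic near the origin,
we obtain \eqref{taylor-eq}. Finally, $\LL_R$ has the nonzero section $S$, so $R$ has no negative eigenvalues.
\end{proof}

Fix a component $F_i$ and a primitive character $\alpha$, considered up to sign. List the weights at $F_i$
proportional to $\alpha$ as $\pm w_1\alpha,\pm w_2\alpha,\ldots$. List the differences $a_j-a_i$ ($j\ne i$)
proportional to $\alpha$, each repeated $\mu_j$ times, as $\pm v_1\alpha,\pm v_2\alpha,\ldots$.
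Here the $w_l$ and the $v_l$ are positive integers.

\begin{lem}\label{weight-lem}
(i) The two lists have the same length. Every positive integer divides at least as many of the $v_l$ as of
the $w_l$.

\noindent
(ii) The ratio $\de_{i,\alpha}=\prod v_l/\prod w_l$ is an integer, and $\de=|\de_i|\prod_\alpha\de_{i,\alpha}$.

\noindent
(iii) If the $w_l$ are totally ordered by divisibility, then
$$0\le\sum v_l^2-\sum w_l^2\le\tfrac14\,\nu(\de_{i,\alpha})\max_lv_l^2.$$
\end{lem}

\begin{proof}
(i) Let $\xi\in E$ have order $m$. The order of vanishing of \eqref{restr-eq} along $\alpha(u)=\xi$ equals
$\#\{l:m|v_l\}-\#\{l:m|w_l\}$, so this number is nonnegative. For $m=1$ the sum of these numbers over
all $\alpha$ is zero, since there are $n+1-\mu_i$ weights and as many differences. So for $m=1$ each of them is zero.

\noindent
(ii) Apply (i) to prime powers, and let $u$ tend to $0$ in \eqref{restr-eq}.

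\noindent
(iii) Number the $w_l$ so that $w_{l+1}|w_l$. By (i), $w_l$ divides at least $l$ members of the second list.
So we can renumber that list in such a way that $v_l=m_lw_l$ with positive integers $m_l$. Then
$v_l^2-w_l^2=v_l^2(1-m_l^{-2})$ and $\prod m_l=\de_{i,\alpha}$. It remains to use the inequality
$1-st\le(1-s)+(1-t)$ for $s,t\in[0,1]$.
\end{proof}

By part (i), every weight at $F_i$ divides some difference $a_j-a_i$. Hence these differences span $\ft^*$, and
$Q_0$ is positive definite. Also, \eqref{p1-eq} gives
\begin{equation}\label{R-eq}
R(a_i(u),u)=\sum_\alpha\Bigl(\sum v_l^2-\sum w_l^2\Bigr)\alpha(u)^2.
\end{equation}

From now on we fix $\La$ such that $E$ has no complex multiplication and $G_{2j}(\La)\ne0$ for all $j\ge2$.
Let $D\subset A$ be the divisor of $S_\La$.

\begin{lem}\label{flat-lem}
Assume that $6R-Q_0$ is not positive semidefinite. Then every irreducible component of $D$ is given by an
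equation $\ell(z,u)=\zeta$, where $\ell$ is a primitive integral linear form and $\zeta\in E\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $\Omega\subset\C$ be any lattice, and let $\Omega_1,\Omega_2,\Omega_3$ be the three lattices containing it
with index $2$. Comparing zeros, we see that
$$\phi(z):=\si_{\Omega_1}(z)\si_{\Omega_2}(z)\si_{\Omega_3}(z)=e^{cz^2}\si_\Omega(z)^2\si_{\Omega/2}(z)$$
for some constant $c$. The function $\phi$ has $6$ zeros modulo $\Omega$. We claim that
\begin{equation}\label{hecke-eq}
S_{\Omega_1}S_{\Omega_2}S_{\Omega_3}=e^{cR}\,S_\Omega^2\,S_{\Omega/2}.
\end{equation}

Let $H$ be the difference of the two sides. By \eqref{taylor-eq}, $S_\Omega(x,u)/\de$ is the multiplicative class
associated with $\si_\Omega(y)/y$ of a virtual bundle that does not depend on $\Omega$, and whose first Pontryagin class is
$R(x,u)$. Hence $H(x,u)=0$ in equivariant cohomology. In other words, $H$ is divisible by $f$ near the origin.

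Now write $R=\sum n_j\ell_j^2$. Both sides of \eqref{hecke-eq} are $\Omega_V$-periodic multiples of
$\prod\phi(\ell_j)^{n_j}$. Thus $H$ is a section of a line bundle on $V/\Omega_V$ with the same Hermitian form as
$\LL_{6R}$, and it vanishes on the divisor $\Sigma$ of this torus. So $H/\Theta$ is a holomorphic section of a line
bundle with the same Hermitian form as $\LL_{6R-Q_0}$. This form has a negative eigenvalue. Hence $H=0$, which
proves \eqref{hecke-eq}.

For a lattice $\Omega\supset\La$ of index $N$, let $D_\Omega$ be the divisor of $S_\Omega$ on $A$. It is
numerically equivalent to $ND$. Taking degrees with respect to a fixed polarization, we see that it has at most $CN$
irreducible components, where $C$ does not depend on $\Omega$. It is invariant under the subgroup
$\Omega_V/\La_V\subset A$, which has order $N^{k+1}$.

Let $D'$ be a component of $D$. By \eqref{hecke-eq}, if $D'\subset D_\Omega$ then $D'\subset D_{\Omega_j}$ for some $j$.
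Hence $D'\subset D_\Omega$ for lattices $\Omega$ of arbitrarily large index $N$.

Let $B\subset A$ be the stabilizer of $D'$, and let $C'$ be the number of its connected components. Since $E$ has no complex
multiplication, the identity component of $B$ is $E\otimes\Gamma'$ for a saturated sublattice
$\Gamma'\subset\Z\oplus\Gamma$, say of rank $g$. Therefore $B$ contains at most $C'N^g$ elements of $\Omega_V/\La_V$.
Counting the translates of $D'$ in $D_\Omega$, we get
$$N^{k+1-g}\le CC'N.$$
Since $N$ is unbounded, $g=k$. Thus $D'$ is a translate of $E\otimes\Gamma'$. It does not contain the origin
because $S(0)\ne0$.
\end{proof}

\begin{prop}\label{class-prop}
If $6R-Q_0$ is not positive semidefinite, then the rational Pontryagin class of $X$ is one of the two classes
\eqref{standard-eq}.
\end{prop}

\begin{proof}
Call a component $\ell=\zeta$ of $D$ {\it vertical} if $\ell$ does not involve $z$, and {\it horizontal} otherwise.
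Fix a Euclidean norm on $\ft^*$.

\medskip
\noindent
{\it Step 1: the horizontal components.} Write the equation of such a component as $m(z-\beta(u))=\zeta$, where $m$ is a
positive integer and $m\beta\in M$. Choose $i$ with $|a_i-\beta|$ maximal. Then $a_i\ne\beta$, so we can write
$m(a_i-\beta)=s\alpha$ with $\alpha$ primitive and $s>0$.

The function \eqref{restr-eq} vanishes along $\alpha(u)=\xi$ whenever $s\xi=\zeta$. Hence every such $\xi$ is a
torsion point, and its order divides one of the numbers $v_l$ attached to $F_i$ and $\alpha$. So $\zeta$ has finite
order $d\ge2$, and we can choose $\xi$ of order $sd$. It follows that some $a_j-a_i$ is a nonzero integer multiple of
$sd\alpha=dm(a_i-\beta)$. On the other hand,
$$|a_j-a_i|\le|a_j-\beta|+|a_i-\beta|\le2|a_i-\beta|.$$
Therefore $m=1$, $d=2$ and $a_j=2\beta-a_i$.

Thus the ball with diameter $[a_i,a_j]$ contains all the points $a_l$. It is the smallest ball
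containing them, so its center $\beta$ is the same for all horizontal components. We conclude that the horizontal part
of $D$, if it is not empty, is
$$\sum_{\zeta}c_\zeta\,\{z-\beta(u)=\zeta\},$$
where $\beta\in M$ and $\zeta$ runs over the three points of order $2$ in $E$.

\medskip
\noindent
{\it Step 2: $c_\zeta\le1$.} Suppose that $c=c_\zeta\ge2$. Take $i,j$ as above, labeled so that $\mu_i\ge\mu_j$.
Write $a_i-\beta=s\alpha$, so that $a_i-a_j=2s\alpha$. Choose $\xi$ of order $2s$ with $s\xi=\zeta$, and a generic
$u_0\in\ft_\C$ with $\alpha(u_0)=\xi$ in $E$.

A weight or a difference $a_l-a_i$ takes a value in $\La$ at $u_0$
exactly when it is an integer multiple of $2s\alpha$. No difference $a_l-a_i$ is longer than $2s\alpha$, and by Lemma
\ref{weight-lem}(i) neither is any weight at $F_i$. Also, $a_i+2s\alpha$ lies outside the ball from Step 1. Hence only $A_i$ and $A_j$ pass through
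$(a_i(u_0),u_0)$, and the only factors of $W_i$ that have a pole at $u_0$ come from the summand $N$ of the normal bundle
with weight $\pm2s\alpha$. We choose the complex structure on $N$ so that its weight is $2s\alpha$. Let $\rho\ge 0$ be the rank of $N$.

Let $e\ge0$ be the multiplicity of the vertical divisor $\alpha(u)=\xi$ in $D$. Put
$$u=u_0+\eps u_1,\qquad z=a_i(u)+\eps y,\qquad\text{where }2s\alpha(u_1)=1.$$
As $\eps\to0$ we have, uniformly on the circle $|y|=1/4$,
\begin{align*}
\frac{S}{\Theta}&=\eps^{c+e-\mu_i-\mu_j}\left(C_1\frac{(1+2y)^c}{y^{\mu_i}(1+y)^{\mu_j}}+O(\eps)\right),\\
\Phi_i&=\eps^{-\rho-\mu_i}\left(C_2\int_{F_i}\frac{c(N)^{-1}}{y-x_i}+O(\eps)\right).
\end{align*}
Here $C_1$ and $C_2$ are nonzero constants, and $c(N)$ is the total Chern class, which is a polynomial in $x_i$ by
Lemma \ref{fixed-lem}. Comparing the principal parts at $y=0$, we obtain
$$\rho=\mu_j-c-e,\qquad c(N)=(1+x_i)^{\mu_j}(1+2x_i)^{-c}.$$

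The Chern classes of $N$ vanish in degrees above $\rho$, while $x_i^{\mu_j-1}\ne0$. Hence the coefficients of $y^l$ in
$(1+y)^{\mu_j}(1+2y)^{-c}$ vanish for $\mu_j-c+1\le l\le\mu_j-1$. Multiplying by the polynomial $(1+2y)^{c-2}$,
we see that the coefficient of $y^{\mu_j-1}$ in $(1+y)^{\mu_j}(1+2y)^{-2}$ vanishes. But by the residue theorem this
coefficient equals
$$-\operatorname{Res}_{y=-1/2}\left(\frac{1+y}{y}\right)^{\mu_j}\frac{dy}{(1+2y)^2}=(-1)^{\mu_j-1}\mu_j.$$
This is a contradiction.

\medskip
\noindent
{\it Step 3: conclusion.} The vertical components do not meet the curve $u=0$. So the divisor of $S(z,0)$ on $E$ is a
sum of distinct points of order $2$. Since $S(z,0)/\si(z)^r$ is an elliptic function, there are $r$ such points and
their sum is zero. Hence either $r=0$ and $S(z,0)=\de$, or $r=3$ and $S(z,0)=\de\,\si(2z)/(2\si(z))$.

Let $\pm t_1,\ldots,\pm t_n$ be the Chern roots of $TX\otimes\C$. Set $u=0$ in \eqref{taylor-eq} and take logarithms.
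Since $G_{2j}(\La)\ne0$, for all $j\ge2$ we get
$$\sum_lt_l^{2j}=(n+1)x^{2j}\qquad\text{or}\qquad\sum_lt_l^{2j}=(n+2-4^j)x^{2j},$$
according as $r=0$ or $r=3$. The same formulas hold for $j=1$, because $b=n+1-r$. These are the power sums of
the classes \eqref{standard-eq}.
\end{proof}

\medskip
\noindent
{\it Proof of Theorem \ref{main-thm}}.
(i) Since $R$ is positive semidefinite, $r\ge0$. If $r>0$, we can write
\begin{equation}\label{square-eq}
R(z,u)=r(z-\beta(u))^2+R_0(u),
\end{equation}
where $\beta\in\ft^*$ and $R_0$ is positive semidefinite. Take a nonzero $u\in\ft$. Let
$\bar a=\sum\mu_ia_i/(n+1)$ and $v=\sum\mu_i(a_i(u)-\bar a(u))^2>0$. Since $Q(a_i(u),u)>0$ for every $i$, we have
$$rv\le\sum_i\mu_iR(a_i(u),u)<\sum_i\mu_iQ_0(a_i(u),u)=2(n+1)v.$$
Thus $0\le r<2(n+1)$.

\noindent
(ii) The coefficient of $z^2$ in $6R-Q_0$ is $6r-(n+1)$. By assumption it is negative, so Proposition
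\ref{class-prop} applies.

\noindent
(iii) By (ii) we may assume that $r>0$. Take $u$ as in $(\star)$ and $\beta$ as in \eqref{square-eq}. Choose $i$ such
that $h=|a_i(u)-\beta(u)|$ is maximal. Then $|a_j(u)-a_i(u)|\le2h$ for all $j$. Lemma \ref{weight-lem}(iii) applies to
every $\alpha$ with $\alpha(u)\ne0$. Together with \eqref{R-eq} and Lemma \ref{weight-lem}(ii), it gives
$$rh^2+R_0(u)=R(a_i(u),u)\le h^2\sum_\alpha\nu(\de_{i,\alpha})\le\nu(\de)h^2.$$
Since $r\ge\nu(\de)$, we get $R_0(u)=0$. So $R$ vanishes on the nonzero real vector $(\beta(u),u)$, on which $Q_0$ is
positive. Hence Proposition \ref{class-prop} applies again.
\qed

\section{Weights at a single fixed point and applications}\label{appl-sec}

When $\de$ has few prime factors, it is enough to control the weights at one fixed point.

\begin{prop}\label{point-prop}
In the situation of Theorem \ref{main-thm}, assume that the number of prime factors of $\de$, counted with
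multiplicity, is less than the rank of the torus. Assume also that there is a fixed point at which, of any two proportional
weights, one is an integer multiple of the other. Then the rational Pontryagin class of $X$ is one of the two
classes \eqref{standard-eq}.
\end{prop}

\begin{proof}
Let $F_i$ be the component containing this point. By Lemma \ref{weight-lem}(iii), only the directions $\alpha$ with
$\de_{i,\alpha}>1$ contribute to \eqref{R-eq}. By Lemma \ref{weight-lem}(ii), there are fewer than $k$ of them.
Hence $R(a_i(u),u)=0$ for some nonzero $u\in\ft$. Since $Q_0$ is positive definite, Proposition \ref{class-prop}
applies.
\end{proof}

We now turn to concrete manifolds.

\bigskip

{\it Complete intersections}

\medskip

Let $X=X_n(d_1,\ldots,d_c)$, where $n\ge3$ is odd. By the Lefschetz hyperplane theorem and Poincar\'e duality,
$X$ is simply connected and $H^{ev}(X,\Q)$ is generated by the hyperplane class $x$. There is an isomorphism of smooth
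complex vector bundles
$$TX\oplus\C\oplus\bigoplus_iL^{d_i}\simeq L^{\oplus(n+c+1)}.$$
Since $d_i^2\equiv d_i$ modulo $2$, it shows that $p_1(X)=bx^2$ and $w_2(X)=bx$, where
$$n+1-b=r=\sum(d_i^2-1).$$
Also, $\de=\prod d_i$. Note that $r=0$ only for the projective space, and $r=3$ only for the quadric.

\medskip
\noindent
{\it Proof of Theorem \ref{ci-thm}}.
Parts (i) and (ii) follow from the corresponding parts of Theorem \ref{main-thm}. For part (iii) we have to check
that $r\ge\nu(\de)$. If $d=p_1\cdots p_l$ is a product of primes, then
$$d^2-1\ge\sum_j(p_j^2-1)=\sum_jp_j^2(1-p_j^{-2})\ge\nu(d).$$
It remains to sum these inequalities over $d=d_1,\ldots,d_c$.
\qed
\medskip

Corollary \ref{ci-cor} follows by applying part (ii) to a maximal torus. The numerical values come from $r=8$ for a
cubic and $r=6$ for an intersection of two quadrics. Proposition \ref{point-prop} gives a further restriction.

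\begin{cor}
Let $X$ be a hypersurface of odd dimension $n\ge3$ and of odd prime degree. Suppose that a torus of rank at least two
acts on $X$ smoothly and effectively. Then at every fixed point there are two proportional weights, neither of which is
an integer multiple of the other.
\end{cor}

\bigskip

{\it Cyclic covers of projective spaces}

\medskip

Let $X\to\PP^n$ be the cyclic cover of degree $d\ge2$ branched along a smooth hypersurface of degree $de$, where
$n\ge3$ is odd. Let $L$ be the pull-back of $\mathcal O(1)$, and let $x=c_1(L)$. Then $X$ is a hypersurface in the weighted
projective space $\PP(1,\ldots,1,e)$ that avoids the point $(0:\ldots:0:1)$. By the weighted Lefschetz theorem
(see \cite{Dolg}), $X$ is simply connected and $x$ generates $H^{ev}(X,\Q)$. We have
$$TX\oplus\C\oplus L^{de}\simeq L^{\oplus(n+1)}\oplus L^e.$$
So the topological assumptions of Theorem \ref{main-thm} hold with $\de=d$ and
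$$n+1-b=(d^2-1)e^2\ge\nu(d).$$
The number $(d^2-1)e^2$ is never $0$, and it equals $3$ only for $(d,e)=(2,1)$. This proves the following result.

\begin{cor}
Suppose that a torus of rank at least two acts smoothly and effectively on such a cover $X$. Then
$(d^2-1)e^2\le2n+1$. If $n\ge6(d^2-1)e^2$, or if the action is nested, then $X$ is a quadric.
\end{cor}

\end{document}
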